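\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\e}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sH}{\mathscr H}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfu}{\mathsf u}
\newcommand{\uW}{\underline W}
\newcommand{\T}{\mathbb T}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

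\title{The Benjamin--Feir spectrum of capillary-gravity Stokes waves\\ at every non-resonant depth and surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider small $2\pi$-periodic Stokes waves of the two-dimensional gravity--capillary water waves equations, with depth $h>0$ and surface tension $\kappa>0$. Their spectrum near the origin is known away from the critical curves of the Djordjevic--Redekopp diagram. We describe it for every $(\kappa,h)$ outside the Wilton resonances, critical curves included. Where the group velocity equals the long-wave speed, a wave of amplitude $\e$ is always unstable, and the spectrum forms a figure 8 with growth rate of order $\e^{4/3}$. Where the group velocity is minimal there is never a figure 8: either the wave is modulationally stable, or two unstable loops form away from the origin although Whitham's modulation system is strictly hyperbolic. Where the cubic Schr\"odinger coefficient vanishes, Whitham's criterion is exact, and outside a finite set it reduces to the sign of an explicit index.
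\end{abstract}

\tableofcontents

\section{Introduction}

Benjamin and Feir \cite{BF} and Whitham \cite{Wh} found in 1967 that periodic traveling water waves can be destabilized by long-wave perturbations. For gravity waves this was proved by Bridges--Mielke \cite{BrM} in finite depth and by Nguyen--Strauss \cite{NS} in infinite depth. Berti--Maspero--Ventura then showed that the unstable spectrum near the origin is a figure 8, in deep water \cite{BMV1}, in finite depth \cite{BMV2} and at the critical depth $h_{\rm WB}\approx1.363$ \cite{BMV3}.

With surface tension, Djordjevic--Redekopp \cite{DR} and Ablowitz--Segur \cite{AS} formally divided the plane of surface tension and depth into stable and unstable regions. Their diagram was justified by Hur--Yang \cite{HY} and Sun--Wahl\'en \cite{SW}, and Hsiao--Maspero \cite{HM} obtained the full figure 8 in the unstable regions. These results concern the interior of the regions. On the curves that separate them the stability index is zero or infinite, and to our knowledge the spectrum there has not been described for $\kappa>0$. This paper describes it, by an argument that treats the curves and the regions together.

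\paragraph{Benjamin--Feir instability on the critical curves.}
We set gravity equal to $1$. For a wave number $k$ and a depth $m$ let
\[
\omega(k,m):=\sqrt{(k+\kappa k^3)\tanh(km)},\quad \sigma:=\tanh(km),\quad q:=\sigma^2,\quad t:=\frac{\kappa k^2}{1+\kappa k^2},\quad \varrho:=q-3t,
\]
\begin{equation}\label{T}
T(k,m):=\frac{k^3}{8\sigma}\Big[\frac{9(1-t)^2}{\varrho}-1-3(1-q)(3-t)\Big].
\end{equation}
Subscripts $k,m$ denote derivatives, and functions are evaluated at $(k,m)=(1,h)$ unless stated otherwise. Thus $c_0:=\omega$ and $c_g:=\omega_k$ are the phase and group velocities. The Stokes waves $\eta_\e=\e\cos x+\cO(\e^2)$ are defined on the open set
\[
\cP:=(0,\infty)^2\setminus\bigcup_{n\ge2}\fR_n,\qquad \fR_n:=\{(\kappa,h):\ \omega(n,h)=n\,\omega(1,h)\}.
\]
The curve $\fR_2$ is $\{\varrho=0\}$. We measure the size of a wave by its action $I=\frac{c_0}{2\sigma}\e^2+\cO(\e^4)$, see \eqref{Stokes}. Put
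\begin{equation}\label{DNB}
D:=h-c_g^2,\qquad N:=h\omega_m^2+2c_g\omega_m+1,\qquad B:=T-N/D .
\end{equation}
The functions of \cite{HM} are $\mathsf e_{22}=-4\omega_{kk}$ and $\mathsf e_{\rm WB}=c_0B/\sigma$. The results of \cite{HM} give a figure 8 if $\omega_{kk}B<0$ and stability if $\omega_{kk}B>0$. They leave open the three subsets of $\cP$
\[
\fD:=\{D=0\},\qquad \fZ:=\{\omega_{kk}=0\},\qquad \fW:=\{D\neq0,\ B=0\},
\]
which are line 4, line 2, and lines 1 and 5 of \cite[Figure 1]{HM}.

Each of these sets has its own coefficients. For $\fD$ we use $\ell:=\big(\omega_{kk}NI/(4\sqrt h)\big)^{1/3}$. For $\fZ$ we use
\begin{gather}
w:=\frac{\omega(1+\mu,h)+\omega(1-\mu,h)-2c_0}{\mu^2}=\sum_{j\ge0}w_j\mu^{2j},\qquad w_0=\omega_{kk},\quad w_1=\tfrac1{12}\omega_{kkkk},\label{w}\\
\sfa:=\tfrac12T_{kk}-\omega_m\omega_{kkm}-N_2/D,\qquad N_2:=h\omega_{km}^2+2c_g\omega_{km}+1.\label{a}
\end{gather}
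For $\fW$ we put $\sfm:=-(h\omega_m+c_g)/D$, $\sfu:=-(c_g\omega_m+1)/D$ and
\begin{equation}\label{b}
\begin{gathered}
z_1:=T_k+(\sfm-\omega_m)\omega_{km}+\sfu,\qquad
B_1:=S+(2\sfm-\omega_m)T_m+\sfm(\sfm-2\omega_m)\omega_{mm}-\omega_m\sfu^2,\\
\sfb:=B_1-2\sfm\sfu z_1+\omega_{kk}\sfm^2\sfu^2,
\end{gathered}
\end{equation}
where $S$ is the explicit function \eqref{TS}. Finally, Whitham's modulation system at the Stokes wave (Section \ref{sec:W}) has four characteristic speeds. Outside $\fD$ exactly two of them, $z^\pm_{\rm W}$, tend to $c_g$ as $\e\to0$. Outside $\fD\cup\fZ$ they define a convergent series
\begin{equation}\label{bj}
(z_{\rm W}^+-z_{\rm W}^-)^2=4\omega_{kk}\sum_{j\ge0}b_jI^{j+1},\qquad b_0=B,\qquad b_1=\sfb\ \text{ on }\fW .
\end{equation}

For small $\e$ and small Floquet exponent $\mu$, the linearized operator $\cL_{\mu,\e}$ has four eigenvalues near zero. Let $\mathcal M_\e$ be the set of $\mu\in(0,\mu_0)$ for which they are not all purely imaginary, and let $\Gamma_\e$ be the supremum of their real parts over $\mathcal M_\e$. We call the wave \emph{modulationally stable} if $\mathcal M_\e=\emptyset$. The symbol $\sim$ means that the ratio tends to $1$ as $\e\to0$.

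\begin{theorem}[Benjamin--Feir unstable eigenvalues]\label{main}
Let $(\kappa,h)\in\cP$. There are $\mu_0,\e_0>0$ such that, for $0<\e<\e_0$, the set $\mathcal M_\e$ is either empty or an interval $(\mu_-,\mu_+)$ with $\mu_+<\mu_0$. The sets $\fD,\fZ,\fW$ are disjoint, and the following holds.
\begin{enumerate}
\item[(i)] On $\fD$ one has $\omega_{kk}>0$ and the wave is unstable, with
\[
\mu_-=0,\qquad \mu_+\sim\frac{2\sqrt3\,\ell}{\omega_{kk}},\qquad \Gamma_\e\sim\frac{C_*\ell^2}{\omega_{kk}} .
\]
Here $C_*:=3\max_{0\le\theta\le1}\theta(Y_+-Y_-)\approx1.794$, where $Y_\pm:=(1\pm\sqrt{1-\theta^6})^{1/3}$.
\item[(ii)] On $\fZ$ the numbers $\sfa$, $B$, $\varrho$ are non-zero and have the same sign, and there is a first $j\ge1$ with $w_j\ne0$. If $\varrho w_j>0$ the wave is modulationally stable. If $\varrho w_j<0$ it is unstable, with
\[
\mu_-\sim\Big|\frac{\sfa I}{w_j}\Big|^{\frac1{2j}},\qquad \mu_+\sim\Big|\frac{4BI}{w_j}\Big|^{\frac1{2j+2}},\qquad\Gamma_\e\sim|B|I .
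\]
\item[(iii)] Outside $\fD\cup\fZ$ let $b_j$ be the first non-zero coefficient in \eqref{bj}. If there is none, or if $\omega_{kk}b_j>0$, the wave is modulationally stable. If $\omega_{kk}b_j<0$ it is unstable, with
\[
\mu_-=0,\qquad\mu_+\sim2\Big|\frac{b_jI^{j+1}}{\omega_{kk}}\Big|^{\frac12},\qquad\Gamma_\e\sim|b_j|I^{j+1}.
\]
One has $j=0$ outside $\fW$. On $\fW$ one has $j=1$, except at finitely many points.
\end{enumerate}
For $\mu\in\mathcal M_\e$ exactly two eigenvalues are off the imaginary axis. If $c_g\ne c_0$, which is always the case on $\fD\cup\fZ\cup\fW$, they trace a simple closed curve as $\mu$ runs over $[\mu_-,\mu_+]$. This loop and its conjugate, given by $\mu<0$, form a figure 8 through the origin in cases (i) and (iii). In case (ii) they are disjoint and do not meet the origin.
\end{theorem}

We add some comments.
\begin{enumerate}
\item {\sc Relation with \cite{HM}.} The case $j=0$ of (iii) is the result of \cite{HM} for $\kappa>0$, which we recover by a different argument. For $\kappa=0$ the only critical point is $h_{\rm WB}$, treated in \cite{BMV3}. Our thresholds $\mu_0,\e_0$ are locally uniform on all of $\cP$ in Theorem \ref{full}, which therefore also describes the passage across the critical curves.

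\item {\sc The long-wave resonance.} On $\fD$ the unstable band has width of order $\e^{2/3}$ and the growth rate has order $\e^{4/3}$, instead of $\e$ and $\e^2$. These are the scales of the formal long-wave/short-wave models \cite{DR,Ben,MR}. A whole neighborhood of $\fD$, independent of $\e$, is unstable. On the side $D<0$ the figure 8 breaks into two loops, which surround the resonance $\omega(1,h)=\omega(1-\mu,h)+\omega(\mu,h)$. For fixed parameters, instabilities at such non-zero crossings are studied in \cite{HY,SW}.

\item {\sc Whitham's criterion fails on $\fZ$.} There $(z_{\rm W}^+-z_{\rm W}^-)^2\sim4\sfa BI^2>0$, so Whitham's system is strictly hyperbolic. Nevertheless the unstable case of (ii) occurs, with $j=1$, for all large $h$. Indeed, along $\fZ$ one has $\kappa\to2/\sqrt3-1$ as $h\to\infty$, a limit that is not a deep-water resonance $1/n$, and $\varrho$ has a positive limit. Differentiating $\omega^2=k+\kappa k^3$ at a zero of $\omega_{kk}$ gives $\omega^2\omega_{kkkk}=-12\kappa c_g<0$. The mechanism is the instability driven by fourth-order dispersion known in optics \cite{PM}. Numerically, the stable part of $\fZ$ is the arc between $h\approx1.11$ and $h\approx1.285$.

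\item {\sc Relation with \cite{BMV3}.} On $\fW$ with $j=1$ the band has order $\e^2$ and the growth rate has order $\e^4$, as in \cite{BMV3}. At $(0,h_{\rm WB})$ formula \eqref{b} evaluates to $\sfb\approx3.73$, which predicts the instability proved there. In the notation of \cite{BMV3} this value is $\eta_{\rm WB}\approx2.13$, whereas the arXiv version of that paper reports $5.66$. We have not traced the difference. No numerical value enters our proofs.

\item {\sc What is left open.} At the finitely many zeros of $\sfb$ on $\fW$ the criterion (iii) is exact, but we do not compute the coefficient that decides it. Such zeros appear to exist, since numerically $\sfb$ has opposite signs at the two ends of line 5. When $c_g=c_0$ we make no claim about self-intersections of the unstable curve. On the curves $\fR_n$ the Stokes waves are replaced by Wilton ripples, which we do not treat.
\end{enumerate}

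Related recent results concern capillary-gravity waves in deep water \cite{HW}, hydroelastic waves \cite{HLZZ}, waves with constant vorticity \cite{CN,HHY}, and Wilton ripples in deep water \cite{HMPS}, where detached loops also appear. Transverse perturbations are studied in \cite{JRSY}.

\section{The full Benjamin--Feir spectrum}

We recall the setting of \cite[Section 2]{HM} and state the complete spectral result.

\paragraph{The water waves equations.} The fluid occupies $\{-h<y<\eta\}$, and $\psi$ is the surface value of its velocity potential $\Phi$. With $G(\eta)$ the Dirichlet--Neumann operator,
\begin{equation}\label{WW}
\eta_t=G(\eta)\psi,\qquad \psi_t=-\eta-\frac{\psi_x^2}2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}+\kappa\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big)_x .
\end{equation}
We write $\langle\cdot\rangle$ for the mean over $\T=\mathbb R/2\pi\mathbb Z$.

\paragraph{Stokes waves.} By \cite[Theorem 2.1]{HM}, for $(\kappa,h)\in\cP$ system \eqref{WW} has a unique small branch of $2\pi$-periodic traveling waves with $\eta_\e$ even and $\psi_\e$ odd. It is analytic in $\e$ with values in spaces of analytic functions, and
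\begin{equation}\label{Stokes}
\eta_\e=\e\cos x+\cO(\e^2),\quad \psi_\e=\e\tfrac{c_0}{\sigma}\sin x+\cO(\e^2),\quad c_\e=c_0+\cO(\e^2),\qquad I:=\langle\eta_\e\,\pa_x\psi_\e\rangle .
\end{equation}
The branch comes from the analytic implicit function theorem, so it is also jointly analytic in $(\e,\kappa,h)$. We take $\e$ to be the first cosine coefficient of $\eta_\e$. By uniqueness, $\e\mapsto-\e$ is then the translation by $\pi$. Hence every even analytic function of $\e$ is an analytic function of $I$.

\paragraph{Linearization and Bloch--Floquet operator.} Linearize \eqref{WW} at the wave, in the frame moving with speed $c_\e$, and look for solutions $e^{\lambda t+\im\mu x}f(x)$ with $f$ periodic. After the two invertible changes of unknown of \cite[Section 2]{HM}, which preserve eigenvalues and multiplicities, $\lambda$ is an eigenvalue of
\[
\cL_{\mu,\e}=\begin{bmatrix}(\pa_x+\im\mu)\circ(c_0+p_\e)&(D_x+\mu)\tanh\big((h+\mathtt f_\e)(D_x+\mu)\big)\\ -(1+a_\e)+\kappa\Sigma_{\mu,\e}&(c_0+p_\e)(\pa_x+\im\mu)\end{bmatrix},\qquad D_x=-\im\pa_x .
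\]
Here $p_\e,a_\e=\cO(\e)$ are even functions, $\mathtt f_\e=\cO(\e^2)$ is a constant, and $\Sigma_{\mu,\e}=(\pa_x+\im\mu)^2+\cO(\e)$ is a second-order differential operator. We use only the following properties.
\begin{itemize}
\item[(L1)] $\cL_{\mu,\e}:H^2\times H^1\to L^2\times L^2$ is analytic in $(\mu,\e,\kappa,h)$.
\item[(L2)] $\cL_{-\mu,\e}=\overline{\cL_{\mu,\e}}$. The operator $\cL_{\mu,\e}$ anticommutes with an antilinear involution, and translation by $\pi$ conjugates it to $\cL_{\mu,-\e}$.
\item[(L3)] $\cL_{\mu,0}$ is a Fourier multiplier, with eigenvalues $\im\big(c_0(n+\mu)\mp\omega(|n+\mu|,h)\big)$ on the mode $e^{\im nx}$. The operator $\pa_\e\cL_{\mu,\e}|_{\e=0}$ shifts Fourier modes by $\pm1$.
\end{itemize}
Put
\[
V:=\frac{\omega(1+\mu,h)-\omega(1-\mu,h)}{2\mu},\qquad c^{\rm lw}:=\frac{\omega(|\mu|,h)}{|\mu|}.
\]
Like $w$, these functions are analytic in $\mu^2$. At $\mu=0$ they equal $c_g$ and $\sqrt h$.

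\begin{theorem}[Complete Benjamin--Feir spectrum]\label{full}
Every $p_*\in\cP$ has a neighborhood $\mathcal N$, and there are $\mu_0,\e_0>0$, such that the following holds for $(\kappa,h)\in\mathcal N$, $0<\mu<\mu_0$ and $0<\e<\e_0$. The four eigenvalues of $\cL_{\mu,\e}$ near zero are
\[
\lambda=\im\mu(c_\e-z),\qquad Q(z)=0,
\]
where $Q$ is a real monic quartic with coefficients analytic in $(\mu^2,I,\kappa,h)$. At $\mu=0$ it is Whitham's polynomial \eqref{P}, and
\begin{equation}\label{Q0}
Q|_{I=0}=\big((z-V)^2-\tfrac14\mu^2w^2\big)\big(z^2-(c^{\rm lw})^2\big).
\end{equation}
\begin{enumerate}
\item[(A)] If $p_*\notin\fD$, two roots are real, simple and close to $\pm\sqrt h$. The other two are $z_c\pm\frac12\sqrt\Delta$, with
\begin{equation}\label{fact}
\Delta=(w+aI)(\mu^2w+4bI).
\end{equation}
The functions $z_c,a,b$ are real analytic in $(\mu^2,I,\kappa,h)$, and $z_c=c_g$, $b=B$ at $\mu=I=0$. If $p_*\notin\fZ$, then $a\equiv0$ and $b|_{\mu=0}=\sum_j b_jI^j$. If $p_*\in\fZ$, then $a=\sfa$ at $\mu=I=0$, $(\kappa,h)=p_*$.
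\item[(B)] If $p_*\in\fD$, then $\mathcal M_\e$ is a non-empty interval $(\mu_-,\mu_+)$ with $\mu_+<\mu_0$, and the unstable eigenvalues trace a simple closed curve. Moreover $\mu_->0$ if and only if
\[
c_g-\sqrt h>3\cdot2^{-1/3}\,\ell\,(1+o(1)),
\]
where $o(1)\to0$ as $(\kappa,h,\e)\to(p_*,0)$.
\end{enumerate}
\end{theorem}

\paragraph{Ideas and scheme of proof.} As in \cite{BMV1,BMV2,HM}, we isolate four eigenvalues by Kato's theory, and as in \cite{SW} we divide them by $\im\mu$. The block decoupling used in those papers is singular on $\fD$, so we work with the characteristic polynomial instead. By symmetry it depends only on $\mu^2$ and $I$ (Section \ref{sec:K}). It is explicit at $I=0$, and in Section \ref{sec:W} we prove that at $\mu=0$ it is Whitham's polynomial. The modulation system is that of Whitham \cite{Wh}, written in the Hamiltonian form that goes back to Hayes \cite{Ha}. Its link with the spectrum is a known principle, see \cite{BrM,Se,BNR}, and we give a proof in our setting. Section \ref{sec:S} shows that these two restrictions of $Q$, together with a divisibility property, determine the splitting. No expansion of eigenvectors is needed. The coefficients come from the energy of the wave (Appendix \ref{app:E}), and their signs are studied in Appendices \ref{app:sign} and \ref{app:fin}.

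\section{Perturbative approach to the separated eigenvalues}\label{sec:K}

Let $(\kappa,h)\in\cP$. By (L3), zero is an isolated eigenvalue of $\cL_{0,0}$ of algebraic multiplicity four, carried by the modes $n=0,\pm1$. Since $\kappa>0$, the operator $\cL_{0,0}-\lambda$ is an isomorphism $H^2\times H^1\to L^2\times L^2$ for $\lambda$ on a small circle around zero. By (L1) and \cite[Chapters II, VII]{Kato}, the Riesz projector of $\cL_{\mu,\e}$ on this circle is analytic in $(\mu,\e,\kappa,h)$ and has rank four. Hence the characteristic polynomial $\mathcal C(\lambda)$ of $\cL_{\mu,\e}$ on its range $\mathcal V_{\mu,\e}$ has analytic coefficients. For $\mu\ne0$ define
\[
Q(z):=\mu^{-4}\,\mathcal C\big(\im\mu(c_\e-z)\big).
\]

\begin{lemma}\label{sym}
The polynomial $Q$ is monic, real, even in $\mu$ and even in $\e$. It satisfies \eqref{Q0}.
\end{lemma}
\begin{proof}
Its roots are $z=c_\e+\im\lambda/\mu$. By (L2), the four eigenvalues, counted with multiplicity, are preserved by $\lambda\mapsto-\bar\lambda$, by $(\mu,\lambda)\mapsto(-\mu,-\lambda)$ and by $\e\mapsto-\e$. This gives the symmetries. At $\e=0$ the roots are $V\pm\mu w/2$ and $\pm c^{\rm lw}$, by (L3).
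\end{proof}

\section{Whitham's polynomial and the limit $\mu\to0$}\label{sec:W}

\paragraph{The four-parameter family.} Let $\zeta=h+\eta$ be the total depth, and put $\varphi(t,x,Y)=\Phi(t,x,-h+Y\zeta)$ for $Y\in[0,1]$. After replacing $\Phi$ by $\Phi-ht$, equations \eqref{WW} are the Euler--Lagrange equations for $W=(\zeta,\varphi)$ of the following form of Luke's Lagrangian \cite{Lu}:
\begin{gather*}
\Lambda(W,W_t,W_x)=\zeta\,\varphi_t|_{Y=1}+\mathsf e,\\
\mathsf e=\frac12\int_0^1\Big[\zeta\Big(\varphi_x-\frac{Y\zeta_x\varphi_Y}{\zeta}\Big)^2+\frac{\varphi_Y^2}{\zeta}\Big]dY+\frac{\zeta^2}2+\kappa\big(\sqrt{1+\zeta_x^2}-1\big).
\end{gather*}
It is local in $x$, and invariant under adding multiples of $e:=(0,1)$ to $W$. A function
\[
W=\uW(kx-\Omega t)+(\beta x-\gamma t)e,\qquad \uW=(\underline\zeta,\underline\varphi)\ \ 2\pi\text{-periodic},
\]
is a solution if and only if $\uW$ is a critical point of
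\begin{equation}\label{S}
\mathcal S(\uW;k,\beta,\Omega,\gamma):=\big\langle\Lambda(\uW,-\Omega\uW'-\gamma e,k\uW'+\beta e)\big\rangle=\langle\mathsf e\rangle-\Omega I-\gamma m,
\end{equation}
where $I:=\langle\underline\zeta\,\underline\varphi'|_{Y=1}\rangle$ and $m:=\langle\underline\zeta\rangle$. The Stokes wave has $k=1$, $\beta=0$, $\Omega=c_\e$ and $\gamma=h$.

Rescaling the Stokes waves with parameters $(\kappa k^2,kh')$ gives solutions with $k$ near $1$, $\beta=0$, and $\gamma=h'$ near $h$. A Galilean boost by $\beta$ leaves $\uW$ unchanged and adds $\beta kI+\frac12m\beta^2$ to $\langle\mathsf e\rangle$. The quantities $I$, $m$, $\langle\mathsf e\rangle$ are even analytic functions of the amplitude. Also $I$ vanishes exactly to second order, and $m=h'+\cO(I)$. So $(k,I,m,\beta)$ are coordinates on the family, and the mean energy is an analytic function
\begin{equation}\label{H}
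\sH=\tfrac12m\beta^2+\tfrac12m^2+\beta kI+E(k,I,m),\qquad E=\omega I+\tfrac12TI^2+\tfrac16SI^3+\cO(I^4).
\end{equation}
The coefficients of $E$ are functions of $(k,m)$, computed in Appendix \ref{app:E}. Since \eqref{S} is stationary, $\sH_I=\Omega$ and $\sH_m=\gamma$. In particular the Stokes wave has $m+E_m=h$, so that
\begin{equation}\label{m}
m=h-\omega_mI+\cO(I^2).
\end{equation}
Whitham's system is $k_t+(\sH_I)_x=I_t+(\sH_k)_x=\beta_t+(\sH_m)_x=m_t+(\sH_\beta)_x=0$. Its characteristic speeds at the Stokes wave are the roots of the monic quartic
\begin{equation}\label{P}
P(z):=\det\begin{pmatrix}E_{kk}&E_{kI}-z&E_{km}&I\\E_{kI}-z&E_{II}&E_{Im}&1\\E_{km}&E_{Im}&1+E_{mm}&-z\\I&1&-z&m\end{pmatrix}.
\end{equation}
At $I=0$ it equals $(z-c_g)^2(z^2-h)$.

\begin{lemma}[Whitham's speeds]\label{speeds}
On $\cP$ one has $P(c_g)=\omega_{kk}(TD-N)I+\cO(I^2)$. If $D\ne0$, then $\Delta_{\rm W}:=(z_{\rm W}^+-z_{\rm W}^-)^2$ is analytic in $I$ and
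\[
\Delta_{\rm W}=4\omega_{kk}BI+\cO(I^2).
\]
If moreover $\omega_{kk}B=0$, then $\Delta_{\rm W}=4(\sfa B+\omega_{kk}\sfb)I^2+\cO(I^3)$.
\end{lemma}
\begin{proof}
Suppose $D\neq0$ and put $y=z-c_g$. The lower right $2\times2$ block $\mathsf G$ in \eqref{P} has determinant $D$ at $y=I=0$. Let $\mathbf v_1=(E_{km},I)$ and $\mathbf v_2=(E_{Im},1)$. The Schur complement formula gives
\[
P=-\det\mathsf G\cdot\big[(z-\mathcal Z)^2-\mathcal A\mathcal B\big],
\]
where
\[
\mathcal A=E_{kk}-\mathbf v_1\cdot\mathsf G^{-1}\mathbf v_1,\qquad\mathcal Z=E_{kI}-\mathbf v_1\cdot\mathsf G^{-1}\mathbf v_2,\qquad\mathcal B=E_{II}-\mathbf v_2\cdot\mathsf G^{-1}\mathbf v_2 .
\]
We have $\mathbf v_1=I(\omega_{km},1)+\cO(I^2)$. At $y=I=0$ we have $-\mathsf G^{-1}\mathbf v_2=(\sfm,\sfu)$, and therefore
\[
d\mathcal B=dE_{II}+2\sfm\,dE_{Im}+\sfm^2dE_{mm}+\sfu^2dm-2\sfm\sfu\,dz .
\]
Let $\cO_n$ denote terms of order at least $n$ in $(y,I)$. By \eqref{H} and \eqref{m},
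\[
\mathcal A=\omega_{kk}I+\sfa I^2+\cO_3,\qquad\mathcal Z=c_g+z_1I+\cO_2,\qquad\mathcal B=B+B_1I-2\sfm\sfu\,y+\cO_2 .
\]
This gives the formula for $P(c_g)$, which extends to $\fD$ by continuity. By the Weierstrass preparation theorem, the square bracket is $1+\cO_1$ times a monic quadratic in $y$ with coefficients analytic in $I$. Its roots are $z_{\rm W}^\pm-c_g$, and its constant term is $-\omega_{kk}BI+\cO(I^2)$. The first expansion follows. If $\omega_{kk}B=0$, the quadratic is
\[
(y-z_1I)^2-\sfa BI^2-\omega_{kk}I(B_1I-2\sfm\sfu\,y)+\cO_3,
\]
whose discriminant is $4(\sfa B+\omega_{kk}\sfb)I^2+\cO(I^3)$.
\end{proof}

In particular \eqref{bj} holds. The main result of this section is the following.

\begin{lemma}\label{limit}
The polynomial $Q$ extends analytically to $\mu=0$, and $Q|_{\mu=0}=P$.
\end{lemma}
\begin{proof}
The function $\mathcal C(\im\mu(c_\e-z))$ is analytic in all variables. So it suffices to prove that $Q\to P$ as $\mu\to0$, for a dense set of $(\kappa,h)$ and all small $\e>0$. We assume that $D$, $\omega_{kk}$, $B$ and $T-\omega_m^2$ are non-zero. This condition is dense: for fixed $h$, each of $D$, $\omega_{kk}/c_0$, $B$, $T-\omega_m^2$ is a non-zero rational function of $\kappa$ (see \eqref{Om} for the first two; the last two have a pole). Fix a small $\e>0$. By Lemma \ref{speeds} the roots of $P$ are simple. The matrix $\pa(\Omega,\gamma)/\pa(I,m)$ has determinant $T-\omega_m^2+\cO(I)\ne0$.

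\emph{Step 1: the second variation.} Let $\fL$ be the mean over $\T$ of the Hessian of $\Lambda$ along the wave, extended as a Hermitian form. For real $z$ put
\[
\cD f:=(f,-c_\e f',f'),\qquad\cE f:=(0,-zf,f),\qquad\fq_{\mu,z}(f):=\fL(\cD f+\im\mu\cE f).
\]
Since $W_t$ enters $\Lambda$ only through $\zeta\varphi_t$, the associated sesquilinear form is affine in $z$. We extend it affinely to complex $z$. It is bounded on $H^1(\T)\times H^1(\T\times(0,1))$. Since $\kappa>0$ and $\e$ is small, it is coercive up to a compact term, hence Fredholm of index zero.

A vector $f$ is a null vector if and only if $e^{\im\mu(x-zt)}f(x-c_\e t)$ is a weak solution of the linearized equations. Such an $f$ is determined by its surface values, and these lie in $H^2\times H^1$ by elliptic regularity. Thus null vectors correspond to eigenvectors of $\cL_{\mu,\e}$ with eigenvalue $\im\mu(c_\e-z)$.

At $\mu=0$ the vectors $\uW'$ and $e$ are null. Differentiating the family in $I$ and in $m$ gives two generalized eigenvectors. Under $\cL_{0,\e}$ they are mapped to the vectors corresponding to $-\Omega_I\uW'-\gamma_Ie$ and $-\Omega_m\uW'-\gamma_me$, which are independent. As $\dim\mathcal V_{0,\e}=4$, the null space is exactly $\mathcal K=\operatorname{span}\{\uW',e\}$. For bounded $z$ and small $\mu$, we take the Schur complement of the block of $\fq_{\mu,z}$ on $\mathcal K^\perp$. This gives an analytic $2\times2$ matrix $\mathsf M(\mu,z)$, which is singular if and only if $\im\mu(c_\e-z)$ is an eigenvalue.

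\emph{Step 2: expansion of $\mathsf M$.} Let $z$ be real, let $\phi=\alpha_1\uW'+\alpha_2e$ with $\alpha\in\mathbb R^2$, and let $\chi$ be smooth and real. Consider
\[
\mathfrak s(\alpha,\chi):=\pa_s^2\big|_{s=0}\,\mathcal S(\uW+s\chi;\,1+s\alpha_1,\,s\alpha_2,\,c_\e+sz\alpha_1,\,h+sz\alpha_2).
\]
The argument of $\Lambda$ changes by $s(\cD\chi+\cE\phi)+s^2\alpha_1\cE\chi'$. Integration by parts gives $\langle d\Lambda[\cE\chi']\rangle=-\fL(\cD\uW',\cE\chi)$, and we also have $\fL(\cD e,\cdot)=0$. Hence
\begin{equation}\label{s}
\mathfrak s(\alpha,\chi)=\fL(\cD\chi+\cE\phi)-2\fL(\cD\phi,\cE\chi),\qquad \fq_{\mu,z}(\phi+\im\mu\chi)=\mu^2\mathfrak s(\alpha,\chi)+\cO(\mu^4).
\end{equation}
The family can be parametrized by $(k,\beta,\Omega,\gamma)$. Let $\chi_\alpha$ be the derivative of $\uW$ in the direction $(\alpha_1,\alpha_2,z\alpha_1,z\alpha_2)$. It is a critical point of $\mathfrak s(\alpha,\cdot)$, that is,
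\[
\fL(\cD\chi_\alpha+\cE\phi,\cD g)-\fL(\cD\phi,\cE g)=0\qquad\text{for all real }g .
\]
This remains true after projecting $\chi_\alpha$ on $\mathcal K^\perp$. It says that $\fq_{\mu,z}(\phi+\im\mu\chi_\alpha,\cdot)=\cO(\mu^2)$. So $\mathsf M$ equals, up to $\cO(\mu^4)$, the matrix of $\fq_{\mu,z}$ on the vectors $\phi+\im\mu\chi_\alpha$. The imaginary part of this matrix is odd in $\mu$ and $\cO(\mu^2)$, hence $\cO(\mu^3)$. By \eqref{s},
\begin{equation}\label{M}
\mathsf M(\mu,z)=\mu^2\mathsf M_0(z)+\cO(\mu^3),\qquad \alpha\cdot\mathsf M_0(z)\alpha=\mathfrak s(\alpha,\chi_\alpha).
\end{equation}

\emph{Step 3: conclusion.} By \eqref{S} and \eqref{M}, $\mathsf M_0(z)$ is the Hessian at $\alpha=0$ of the critical value in $(I,m)$ of
\[
\sH(1+\alpha_1,I,m,\alpha_2)-(c_\e+z\alpha_1)I-(h+z\alpha_2)m .
\]
The full Hessian of this function in $(\alpha_1,I,m,\alpha_2)$ is the matrix in \eqref{P}. Thus $\mathsf M_0$ is the Schur complement of its $(I,m)$ block, and $\det\mathsf M_0(z)$ is a non-zero constant multiple of $P(z)$. By analyticity the expansion of $\mathsf M$ also holds for complex $z$. By Rouch\'e's theorem, $\det\mathsf M(\mu,\cdot)$ has a zero converging to each of the four simple roots of $P$ as $\mu\to0$. These zeros give four distinct eigenvalues tending to $0$, so they are all the roots of $Q$. Hence $Q\to P$.
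\end{proof}

Lemmas \ref{sym} and \ref{limit} prove the first part of Theorem \ref{full}.

\section{Splitting of the four eigenvalues}\label{sec:S}

We use the following fact, proved in Appendix \ref{app:sign}.

\begin{lemma}[Signs on the critical curves]\label{signs}
On $\fD$ one has $\omega_{kk}>0$ and $c_g>c_0$. On $\fW$ one has $c_g\ne c_0$. On $\fZ$ one has $D>0$, $c_g<c_0$ and $\pa_\kappa\omega_{kk}>0$, and $\sfa$ and $B$ are non-zero with the sign of $\varrho$. In particular $\fD,\fZ,\fW$ are disjoint.
\end{lemma}

\subsection{Factorization of the discriminant}

\begin{proof}[Proof of Theorem \ref{full}(A)]
At $\mu=I=0$ the roots $\pm\sqrt h$ are simple, so they continue as real analytic roots. The remaining factor is a real analytic quadratic $(z-z_c)^2-\Delta/4$. By \eqref{Q0} and Lemma \ref{limit},
\[
\Delta|_{I=0}=\mu^2w^2,\qquad\Delta|_{\mu=0}=\Delta_{\rm W}.
\]
If $p_*\notin\fZ$, then $w\ne0$. We take $a=0$ and $b=(\Delta-\mu^2w^2)/(4wI)$.

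Let $p_*\in\fZ$. We claim that $\Delta_1:=\pa_I\Delta|_{I=0}$ is divisible by $w$. By Lemma \ref{signs}, the set $\{w=0\}$ is an analytic graph $\kappa=\kappa(\mu^2,h)$, on which $\pa_\kappa w\ne0$. Take a point of it with $\mu>0$. There $\cL_{\mu,0}$ has a semisimple double eigenvalue $\lambda_0$, carried by the modes $e^{\pm\im x}$. Let $\Pi$ be its projector. By \cite[Chapter II]{Kato}, the perturbed pair is the spectrum of a matrix
\[
\lambda_0+\e\,\Pi\big(\pa_\e\cL_{\mu,\e}|_{\e=0}\big)\Pi+\cO(\e^2).
\]
The term of order $\e$ vanishes by (L3). So $\Delta=\cO(\e^4)$ and $\Delta_1=0$ at this point. By analyticity $\Delta_1$ vanishes on the whole graph, which proves the claim.

We can therefore write
\[
\Delta=\mu^2w^2+4w\tilde b\,I+4RI^2
\]
with $\tilde b$ and $R$ analytic. By Lemma \ref{speeds}, at $\mu=I=0$ we have $\tilde b=B$, and at $p_*$ also $R=\sfa B$. Since $B(p_*)\ne0$, the functions
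\[
b:=\tfrac12\tilde b\Big(1+\sqrt{1-\mu^2R/\tilde b^2}\Big),\qquad a:=R/b
\]
are analytic. They satisfy $4b+\mu^2a=4\tilde b$ and $ab=R$, which is \eqref{fact}.
\end{proof}

\subsection{The triple collision}

\begin{proof}[Proof of Theorem \ref{full}(B)]
Here $o(1)$ denotes quantities that tend to zero as $(\mu,I,\kappa,h)\to(0,0,p_*)$. Put $\nu:=\mu w/2$, which is positive for $\mu>0$ by Lemma \ref{signs}. Dividing $Q$ by the factor of its simple real root near $-\sqrt h$ leaves a cubic
\begin{equation}\label{cubic}
g(z)(z-c^{\rm lw})-I\,R(z),\qquad g(z):=(z-V)^2-\nu^2,
\end{equation}
where $R$ is a real polynomial with analytic coefficients. By Lemma \ref{speeds}, the value of $R(c_g)$ at $(0,0,p_*)$ is $R_*=\omega_{kk}N/(2\sqrt h)>0$.

On a small fixed interval around $c_g(p_*)$ we thus have $R>0$, and $f:=g\cdot(z-c^{\rm lw})/R$ satisfies $f'''>0$. The real roots of \eqref{cubic} are the solutions of $f=I$ in this interval. Let $x_1\le x_2\le x_3$ be the numbers $V\pm\nu$, $c^{\rm lw}$ in increasing order, and let
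\[
F:=\max_{[x_1,x_2]}f\ge0 .
\]
The function $f$ is non-positive to the left of $x_1$ and on $[x_2,x_3]$. Its derivative has at most two zeros, and both lie in $[x_1,x_3]$. So \eqref{cubic} has exactly one root $z_0>x_3$, which is simple. The other two roots are non-real if and only if $F<I$.

We study $F$ as a function of $X=\mu^2>0$. If $c^{\rm lw}=V-\nu$, then $F=0$. Otherwise the maximum is attained at a simple zero $\hat z\in(x_1,x_2)$ of $f'$, and $F$ is differentiable. The equation $\pa_z\log f=0$ gives $g/(\hat z-c^{\rm lw})=-2(\hat z-V)+\cO(g)=o(1)$. Therefore
\[
g(\hat z)\,\pa_X\log F=-\pa_X(\nu^2)-2(\hat z-V)\pa_XV-\frac{g(\hat z)\,\pa_Xc^{\rm lw}}{\hat z-c^{\rm lw}}+\cO(g)=-\tfrac14\omega_{kk}^2+o(1).
\]
If $c^{\rm lw}<V-\nu$, then $g(\hat z)>0$ and $F$ is decreasing. If $c^{\rm lw}>V-\nu$, then $g(\hat z)<0$ and $F$ is increasing. The function $c^{\rm lw}-V+\nu$ equals $\sqrt h-c_g$ at $\mu=0$, and its $\mu$-derivative is $\omega_{kk}/2+o(1)>0$. Fix a small $\mu_0$, and then shrink $\mathcal N$ and $\e_0$ so that $c^{\rm lw}>V-\nu$ and $F>I$ at $\mu=\mu_0$.

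If $c_g\le\sqrt h$, then $F$ increases from $0$. If $c_g>\sqrt h$, then $F$ decreases from the value
\[
F|_{\mu=0}=\tfrac4{27}(c_g-\sqrt h)^3R_*^{-1}(1+o(1))
\]
to $0$, and then increases. In both cases $\{F<I\}$ is a non-empty interval, and $\mu_->0$ if and only if $F|_{\mu=0}>I$. Since $R_*I=2\ell^3(1+o(1))$, this is the stated condition.

It remains to show that the curve is simple. Differentiating $\log f(z_0)=\log I$ expresses $\pa_\mu z_0$ as an average of the $\mu$-derivatives of $V\pm\nu$ and $c^{\rm lw}$, with the large positive weights $(z_0-x_i)^{-1}$, up to an error $o(1)$. So $\pa_\mu z_0$ is bounded. The sum of the three roots is analytic, hence the common real part of the other two also has a bounded derivative. Consequently $\pa_\mu\operatorname{Im}\lambda=c_0-c_g+o(1)<0$ on $\mathcal M_\e$. The real parts of the two eigenvalues are opposite, non-zero on $\mathcal M_\e$, and zero at its ends. So they trace a simple closed curve.
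\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{full} at $p_*=(\kappa,h)$.

(i) By (B), $\mathcal M_\e=(0,\mu_+)$. In \eqref{cubic} put $z=c_g+\ell Y$ and $\mu=2\sqrt3\,\ell\theta/\omega_{kk}$, and divide by $\ell^3$. For bounded $\theta$ the cubic becomes
\[
Y^3-3\theta^2Y-2+\cO(\ell).
\]
The limit has three distinct real roots for $\theta>1$. For $0\le\theta<1$ it has the non-real roots $-\frac12(Y_++Y_-)\pm\im\frac{\sqrt3}2(Y_+-Y_-)$. The roots converge uniformly, and $\operatorname{Re}\lambda=\mu\ell\operatorname{Im}Y$. This gives $\mu_+$ and $\Gamma_\e$.

In the other two cases, instability means $\Delta<0$, and then
\begin{equation}\label{lam}
\lambda^\pm=\im\mu(c_\e-z_c)\pm\tfrac12\mu\sqrt{-\Delta}.
\end{equation}

(ii) The signs are given by Lemma \ref{signs}. If $w$ vanished identically, letting $\mu\to1$ in \eqref{w} would give $\omega(2,h)=2c_0$, which is excluded. So $w=\mu^{2j}(w_j+\cO(\mu^2))$ with $j\ge1$ and $w_j\ne0$. If $\varrho w_j>0$, then $w,a,b$ have the same sign and $\Delta>0$.

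If $\varrho w_j<0$, the functions $-w/a$ and $-\mu^2w/(4b)$ increase strictly from $0$ on $[0,\mu_0]$. Each takes the value $I$ exactly once, at points $\mu_-$ and $\mu_+$ with the stated asymptotics. By \eqref{fact}, $\Delta<0$ exactly between them. On this interval $a\mu^2I=o(I)$, so
\[
4(\operatorname{Re}\lambda)^2=-\big(\mu^2w+o(I)\big)\big(\mu^2w+4BI+o(I)\big).
\]
The maximum is $4B^2I^2(1+o(1))$, reached near $\mu^2w=-2BI$.

(iii) Here $\pa_{\mu^2}\Delta=\omega_{kk}^2+\cO(\mu^2+I)>0$. So $\mathcal M_\e$ is empty if $\Delta_{\rm W}\ge0$. If $\Delta_{\rm W}<0$, then $\mathcal M_\e=(0,\mu_+)$ with $\mu_+^2\sim-\Delta_{\rm W}/\omega_{kk}^2$, and on this interval $-\Delta\sim\omega_{kk}^2(\mu_+^2-\mu^2)$. Hence $\Gamma_\e\sim|\omega_{kk}|\mu_+^2/4$. Now use \eqref{bj}, and Lemma \ref{finite} for the finiteness statement.

Finally, \eqref{lam} gives $\pa_\mu\operatorname{Im}\lambda^\pm=c_0-c_g+\cO(\mu^2+I)$. If $c_g\ne c_0$, the curve is therefore simple, and for $\mu>0$ it lies in one of the open half-planes $\pm\operatorname{Im}\lambda>0$. The same holds in case (i), by the proof of (B). The curve meets the origin if and only if $\mu_-=0$.
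\end{proof}

\appendix
\section{Expansion of the energy of the Stokes waves}\label{app:E}

We prove the expansion of $E$ in \eqref{H}. By scaling,
\[
E(k,I,m;\kappa)=k^{-2}E(1,k^{5/2}I,km;\kappa k^2),
\]
so we take $k=1$ and $\beta=0$. We use conformal variables, in the spirit of Babenko \cite{Ba}. If the fluid domain is the conformal image of a strip of depth $d$, its surface is parametrized by $\zeta=d+y(u)$ and $x'(u)=1+Ky$. Here $\langle y\rangle=0$, and $K$ multiplies $\cos nu$ by $K_n=n\coth(nd)$. With $M:=\langle yKy\rangle$ one has
\[
m=d+M,\qquad I=\langle y\psi'\rangle,\qquad\text{kinetic energy}=\tfrac12\langle\psi'K^{-1}\psi'\rangle .
\]
Stationarity of \eqref{S} in $\psi$ gives $\psi'=\Omega Ky$, so the kinetic energy is $I^2/(2M)$. Therefore
\begin{equation}\label{EU}
E=\frac{I^2}{2M}-\frac{M^2}2+U,\qquad U:=\tfrac12\langle y^2(1+Ky)\rangle+\kappa\big\langle\sqrt{(1+Ky)^2+y'^2}-1\big\rangle,
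\end{equation}
and this expression is stationary under variations of $(y,d)$ that fix $d+M$.

\paragraph{Variations with $M$ and $d$ fixed.} In this paragraph $\sigma=\tanh d$, $q=\sigma^2$ and $r:=(1+\kappa)q-3\kappa$. Thus
\[
K_1=\frac1\sigma,\qquad K_2=\frac{1+q}\sigma,\qquad K_3=\frac{3(1+3q)}{\sigma(3+q)} .
\]
Write $y=\sum_{n\ge1} y_n\cos nu$, and let $u_1:=(1+\kappa)\sigma/2$. With $\mathsf x=Ky$, the square root in \eqref{EU} is
\[
1+\mathsf x+\frac{y'^2}{2(1+\mathsf x)}-\frac{y'^4}{8(1+\mathsf x)^3}+\frac{y'^6}{16(1+\mathsf x)^5}+\dots
\]
Give $y_n$ the weight $n$. Taking means, we find, up to terms of weight at least $8$,
\[
U-u_1M=\delta_2y_2^2+\delta_3y_3^2+A_1y_1^2y_2+A_2y_1^4+A_3y_1y_2y_3+A_4y_1^3y_3+A_5y_1^2y_2^2+A_6y_1^4y_2+A_7y_1^6,
\]
where
\begin{gather*}
\delta_n=\tfrac14\big(1+\kappa n^2-(1+\kappa)\sigma K_n\big),\qquad\delta_2=-\frac r4,\qquad\delta_3=\frac{2(3\kappa-q)}{3+q},\\
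A_1=\tfrac18\big[K_2+2K_1+\kappa(K_2-4K_1)\big]=\frac{3+r}{8\sigma},\qquad A_2=\tfrac\kappa{64}(4K_1^2-3),\\
A_3=\tfrac14\big[K_1+K_2+K_3+\kappa(2K_3-3K_2-6K_1)\big],\qquad A_4=\tfrac\kappa{16}(6K_1^2-2K_1K_3+3),\\
A_5=\tfrac\kappa8(4K_1^2+K_2^2-6),\qquad A_6=\tfrac\kappa{32}(12K_1-3K_2-8K_1^3),\qquad A_7=\tfrac\kappa{256}(8K_1^4-12K_1^2+5).
\end{gather*}
Non-resonance means that $\delta_n\ne0$ for $n\ge2$. We eliminate $y_1$ through the constraint $y_1^2=2\sigma M-(1+q)y_2^2-\dots$, and solve for the other coefficients by the implicit function theorem. Then $y_n=\cO(M^{n/2})$, and to leading order
\[
y_2=\mathsf p\,(2\sigma M),\qquad y_3=-\frac{A_3\mathsf p+A_4}{2\delta_3}(2\sigma M)^{3/2},\qquad\mathsf p:=-\frac{A_1}{2\delta_2}=\frac{3+r}{4\sigma r}.
\]
By stationarity, the corrections to these values contribute only $\cO(M^4)$. So the critical value of $U$ is $u_1M+u_2M^2+u_3M^3+\cO(M^4)$, with
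\begin{align*}
u_2&=4q\big(A_2+\tfrac12A_1\mathsf p\big)=\tfrac1{16}\big[9/r+6+q+\kappa(1-2q)\big],\\
u_3&=8\sigma^3\Big[A_7+A_6\mathsf p+A_5\mathsf p^2-(1+q)\mathsf p^2(A_1\mathsf p+2A_2)-\frac{(A_3\mathsf p+A_4)^2}{4\delta_3}\Big].
\end{align*}

\paragraph{Variation of $M$.} Substitute $d=m-M$. From now on the $u_j$ and their $d$-derivatives, denoted by primes, are evaluated at $d=m$. Then $E$ is the critical value in $M$ of
\[
\frac{I^2}{2M}+\frac{\omega^2}2M+\tilde u_2M^2+\tilde u_3M^3+\cO(M^4),\qquad\tilde u_2=u_2-u_1'-\tfrac12,\quad\tilde u_3=u_3-u_2'+\tfrac12u_1''.
\]
The critical point is $M=I/\omega+\cO(I^2)$, and we obtain \eqref{H} with
\begin{equation}\label{TS}
T=\frac{2\tilde u_2}{\omega^2},\qquad S=\frac{6\tilde u_3}{\omega^3}-\frac{3T^2}{\omega}.
\end{equation}
Here $16\tilde u_2=9/r-10+9q-\kappa(7-6q)$ and $r=(1+\kappa)\varrho$. After rescaling, $T$ is the function \eqref{T}.

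\section{Signs on the critical curves}\label{app:sign}

We prove Lemma \ref{signs}. Put
\[
H:=h\coth h,\qquad p:=qH,\qquad s:=(1-q)H,\qquad v:=1-s,\qquad\xi:=sH=(h/\sinh h)^2 .
\]
We regard these as functions of $kh$, and denote $k\pa_k$ by a dot. Then
\[
\dot\sigma=s\sigma,\qquad\dot q=2sq=2p(1-q),\qquad\dot p=p(1+s),\qquad\dot v=2ps-sv,\qquad\dot t=2t(1-t).
\]
If $L=\dot f/f$, then $f_{kk}/f=L^2-L+\dot L$ at $k=1$.

\paragraph{Step 1: elementary inequalities.} The series $H=\sum_{j\ge0}q^j/(2j+1)$ and $v=\sum_{j\ge1}2q^j/(4j^2-1)$ give
\begin{equation}\label{i1}
\tfrac23q+\tfrac2{15}q^2<v<q<p<H,\qquad H-1\ge p/3 .
\end{equation}
Since $q-v=s(H-1)/H$, it follows that
\begin{equation}\label{i2}
sq/3\le q-v\le\xi-s .
\end{equation}
We also have
\begin{equation}\label{i3}
H(1+s)>2,\qquad ps=q\xi=(h/\cosh h)^2<\tfrac12,\qquad\xi<\sqrt s .
\end{equation}
The first inequality holds because $(H+\xi-2)\sinh^2h=\sum_{j\ge3}(\frac j2-1)(2h)^{2j}/(2j)!$. The second follows from $\cosh^2h>1+h^2+h^4/3>2h^2$. The third is Lazarevi\'c's inequality $\sinh h\,(\cosh h)^{-1/3}>h$; the derivative of its left side is $\frac23\cosh^{2/3}h+\frac13\cosh^{-4/3}h>1$.

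By \eqref{i1} we have $q<\frac32v-\frac14v^2$. Moreover $(\frac32-\frac v4)^2(1-v)<(\frac32-v)^2$. With $\xi<\sqrt s$ this gives
\begin{equation}\label{i4}
ps<\tfrac32v-v^2,\qquad0<\dot v<2v-v^2<1 .
\end{equation}

\paragraph{Step 2: position of the curves.} Direct differentiation gives $\omega_m=c_0s/(2h)$ and
\begin{equation}\label{Om}
n:=\frac{c_g}{c_0}=1-\frac v2+t,\qquad\frac{\omega_{kk}}{c_0}=3t-\Big(t+\frac v2\Big)^2-ps,\qquad\hat D:=\frac D{c_0^2}=H(1-t)-n^2 .
\end{equation}
For $t\in(0,1)$, the second function has positive $t$-derivative and the third is decreasing. At $t=v/2$, where $c_g=c_0$, both are positive, by \eqref{i4} and \eqref{i3}. Hence $t<v/2$ and $D>0$ on $\fZ$, whereas $t>v/2$ and $\omega_{kk}>0$ on $\fD$.

Note that $\varrho<0$ implies $T<0$. On $\fW$, either $D<0$ and so $t>v/2$, or $T=N/D>0$ and so $t<q/3<v/2$. In both cases $c_g\ne c_0$.

From now on we work on $\fZ$, where
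\begin{equation}\label{Z}
0<t<v/2,\qquad\varrho=q(1-\xi)-(t+v/2)^2 .
\end{equation}

\paragraph{Step 3: the sign of $B$.} If $\varrho<0$, then $B<T<0$. Let $\varrho>0$. By \eqref{i2}, $q(1-\xi)\le q(2v-q)\le v^2$, so
\begin{equation}\label{rho}
\varrho\le v^2-(t+v/2)^2<\tfrac34v^2<q^2 .
\end{equation}
Subtracting $\omega_{kk}/c_0=0$ from $\hat D$ gives $\hat D=p(1+s)-t(3+3s+p)$. Thus $\hat D-2\varrho=p(1+s)-2q+t(3v-p)$. This expression is affine in $t$. It is positive at $t=0$ by \eqref{i3}. At $t=q/3$ it equals $q[(1+s)(H-1)-p/3]$, which is positive by \eqref{i1}. Hence $\hat D>2\varrho$.

Next, using $v>\frac23q$,
\[
(1-t)N=q(1-t)+\tfrac34(1-q)(3-v)\le\tfrac14\big[(3-q)^2-q(1-q)\big]-qt .
\]
Since $\sigma N/D=(1-t)N/\hat D$, we obtain
\begin{equation}\label{ND}
8\sigma\varrho N/D<(3-q)^2-q(1-q)-4qt .
\end{equation}
On the other hand, \eqref{T} reads $8\sigma\varrho T=(3-q)^2+\varrho(8q-4-3qt)$. Therefore
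\[
8\sigma\varrho B>q(1-q)+\varrho(8q-4).
\]
This is positive for $q\ge\frac12$. For $q<\frac12$ it exceeds $q(1-5q+8q^2)>0$, by \eqref{rho}. So $B>0$.

\paragraph{Step 4: decomposition of $\sfa$.} Write $T=T^{(1)}+T^{(2)}$, with $T^{(1)}:=9k^3(1-t)^2/(8\sigma\varrho)$. Then
\begin{equation}\label{dec}
\sigma\sfa=\tfrac12\sigma T^{(1)}\Theta+\mathcal R_1+\mathcal R_2-\sigma N_2/D,
\end{equation}
where $\Theta:=T^{(1)}_{kk}/T^{(1)}$, $\mathcal R_1:=\frac\sigma2T^{(2)}_{kk}$ and $\mathcal R_2:=-\sigma\omega_m\omega_{kkm}$. We claim that
\begin{equation}\label{rem}
-\tfrac{25}{16}<\mathcal R_1<\tfrac{91}{64},\qquad-\tfrac18\le\mathcal R_2\le\tfrac34,\qquad0<N_2<N .
\end{equation}
First, $\mathcal R_1=-\frac1{16}[\Theta_1+3(3-t)(1-q)\Theta_2]$, with
\[
\Theta_1=(2+v)(1+v)+\dot v\in(2,7),\qquad\Theta_2=L^2-L+\dot v-\dot\tau-2p(1+s).
\]
Here $L=2+v-\tau-2p$ and $\tau=2t(1-t)/(3-t)$. One has $0<\tau<\min(v,\frac15)$ and $\dot\tau=\tau(2-4t+\tau)\in(0,\frac12)$. By \eqref{i4} and $v<p$, we get $\Theta_2<2+5v-8p+4p^2<2+4p^2$. Hence $(1-q)\Theta_2<2-2q+4q\,ps<2$. Also $(1-q)\Theta_2>-\frac14-\frac12-4ps>-\frac{11}4$. This gives the bounds on $\mathcal R_1$.

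Second, differentiating \eqref{Om} in $h$ gives
\[
\mathcal R_2=\frac{s}{2(1-t)H^2}\Big[\Big(t+\frac v2\Big)\dot v+2ps(1-p)\Big].
\]
Since $2(1-t)>1+s$, the prefactor is less than both $s$ and $1/(2H^2)$. So $\mathcal R_2\le sv+\frac12\le\frac34$ and $\mathcal R_2\ge-(H-1)/(2H^2)\ge-\frac18$.

Third, $N_2=D\omega_{km}^2+(1+c_g\omega_{km})^2>0$. Also $\omega_{km}=n'\omega_m$ with $n':=n-\dot v/s<1$. Since $n>\frac12$ and $\dot v<1$,
\[
N-N_2=(1-n')\,\omega_mc_0\big[\tfrac12(s+sn-\dot v)+2n\big]>0 .
\]
This proves \eqref{rem}.

To study $\Theta$, put $g:=-\dot\varrho/2=3t(1-t)-qs$, $X:=g/\varrho$ and $L_0:=2+v-4t>1$. The logarithmic derivative of $T^{(1)}$ is $L_0+2X$, so
\begin{equation}\label{Theta}
\Theta=L_0^2-L_0+\dot v-8t(1-t)+(4L_0-2)X+8X^2+2\dot g/\varrho .
\end{equation}
Using $3t=(t+v/2)^2+q\xi$ and $\xi>s$, we find
\begin{equation}\label{g}
g\ge\tfrac14v^2+tv-2t^2>0,\qquad\dot g=6t(1-t)(1-2t)-2qs^2+q\dot v\ge2qs(v-2t)+q\dot v>0 .
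\end{equation}

\paragraph{Step 5: the case $\varrho>0$.} Let $\vartheta=t/v\in[t,\frac12)$. By \eqref{rho} and \eqref{g},
\[
X\ge\frac{\frac14+\vartheta-2\vartheta^2}{\frac34-\vartheta-\vartheta^2}\ge\frac{1+5\vartheta}3\ge\frac{1+5t}3 .
\]
Since $L_0>2-2t$, formula \eqref{Theta} gives
\[
\Theta>2-14t+12t^2+(6-8t)\frac{1+5t}3+\frac89(1+5t)^2=\frac{44+20t+188t^2}9>\frac{44}9 .
\]
By \eqref{ND} and \eqref{rem} we have $N_2/D<T^{(1)}$. Since $\varrho<\frac34$,
\[
\sigma T^{(1)}=\frac{(3-q+\varrho)^2}{8\varrho}>\frac{(2+\varrho)^2}{8\varrho}>\frac54 .
\]
Then \eqref{dec} and \eqref{rem} give $\sigma\sfa>\frac54\cdot\frac{13}9-\frac{27}{16}>0$.

\paragraph{Step 6: the case $\varrho<0$.} Put $x=\sqrt s$ and $y:=g+\varrho=qv-3t^2$. By \eqref{Z} and \eqref{i3},
\[
y>v\big(q-\tfrac34v\big),\qquad|\varrho|<v\Big(v-\frac q{1+x}\Big)<v\,x(1-x)<\frac14 .
\]
By \eqref{i2} we have $v\le q(1-x^2/3)$. Hence
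\[
y-|\varrho|>qv\,\frac{3-9x+7x^2+7x^3}{12(1+x)}>0,
\]
which means that $X<-2$. By \eqref{i4},
\[
\dot y=2sqv+q\dot v-12t^2(1-t)<4y-3qv^2+12t^3<4y .
\]
So $\dot g=\dot y+2g<6g+4\varrho$, that is, $2\dot g/\varrho>12X+8$. Also $L_0<2$, because $4t>\frac43q>v$. For $X<-2$ the expression $L_0^2-L_0+(4L_0-2)X$ is decreasing in $L_0\le2$. Then \eqref{Theta} gives
\[
\Theta>8X^2+18X+8>4 .
\]
Finally $\sigma T^{(1)}<-\frac98$, since $t<\frac12$ and $|\varrho|<\frac14$. Thus $\sigma\sfa<-\frac94+\frac{91}{64}+\frac34<0$. This completes the proof of Lemma \ref{signs}. \qed

\section{The zeros of $\sfb$ on $\fW$}\label{app:fin}

\begin{lemma}\label{finite}
The function $\sfb$ has finitely many zeros on $\fW$.
\end{lemma}
\begin{proof}
We use the variables of Appendix \ref{app:sign}, and put $r=(1+\kappa)q-3\kappa$ and $\tilde D=(1+\kappa)^2\hat D$. By \eqref{DNB}, \eqref{b} and \eqref{TS}, both $c_0^2B$ and $c_0\sfb$ are rational functions of $(\kappa,q,H)$. Their denominators are products of powers of $q$, $3+q$, $1+\kappa$, $r$, $q-3\kappa$ and $\tilde D$. None of these vanishes on $\fW$, since $q=3\kappa$ is the curve $\fR_3$. Let $P_1:=8r\tilde D\,c_0^2B$, a polynomial of degree four in $\kappa$, and let $P_2$ be the numerator of $c_0\sfb$ over such a denominator.

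Regard $\kappa,q,H$ as independent variables and specialize to $q=1$. Then
\[
P_1|_{q=1}=(8+\kappa+2\kappa^2)\big[H(1+\kappa)-\tfrac14(1+3\kappa)^2\big]-8(1-2\kappa)(1+\kappa)^2 .
\]
This polynomial still has degree four in $\kappa$. It is irreducible, because it is affine in $H$ with coprime coefficients. It vanishes at $(\kappa,H)=(0,\frac54)$. At that point the denominators are non-zero, all $m$-derivatives vanish, and
\[
c_0=1,\quad c_g=\tfrac12,\quad\omega_{kk}=-\tfrac14,\quad D=T=1,\quad T_k=S=3,\quad\sfm=-\tfrac12,\quad\sfu=-1,\quad z_1=2 .
\]
So $\sfb=3-2-\frac1{16}\ne0$ there. Hence $P_1|_{q=1}$ and $P_2|_{q=1}$ are coprime, and the resultant of $P_1$ and $P_2$ in $\kappa$ is a non-zero polynomial in $(q,H)$.

Now substitute $q=\tanh^2h$ and $H=h\coth h$, and clear denominators. We obtain a non-zero polynomial in $h$ and $e^{2h}$, and such a function has finitely many real zeros. For each of these depths $P_1$ has at most four zeros in $\kappa$. Indeed it is not identically zero, since it equals $9\tilde D>0$ where $r=0$.
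\end{proof}

\end{document}
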